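# A Family Symmetry and the Weinberg Angle at the String Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green-Schwarz cancellation of the anomalies of a family symmetry is known to give $\sin^2\theta_w=3/8$, provided that the symmetry is Abelian, the $\mu$ term is neutral, and no heavy particle contributes to the anomalies. We derive a sum rule for the angle which needs none of these conditions. It holds to all orders in perturbation theory, for any compact connected family group, any Kähler potential, and any vector-like matter with supersymmetric masses. The charges and the intermediate scales drop out. If the symmetry accounts for all the small masses, including $\mu$, the sum rule places $\sin^2\theta_w=3/8$ at about $4\times10^{17}$ GeV. This is the scale of the weakly coupled heterotic string, which the usual extrapolation misses by a factor of twenty or more. An explicit Abelian model is given.

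## 1. Introduction

The masses of the quarks and leptons span five orders of magnitude, and a broken family symmetry can account for them with couplings of order one [1]. If the symmetry is gauged and its anomalies are cancelled by the Green-Schwarz mechanism [2], the anomalies fix the Weinberg angle [3]. Binétruy and Ramond [4] found that the ultraviolet relation

$$\frac{m_dm_sm_b}{m_em_\mu m_\tau}={\cal O}(1)\tag{1.1}$$

then leads to $\sin^2\theta_w=3/8$ at the string scale.

Their argument has been extended to supersymmetric zeros and a charged $\mu$ term [5], and to several Abelian factors [6]. It still suffers from two difficulties. Heavy particles which are vector-like under the standard model, but chiral under the family symmetry, change the anomalies at will and can even cancel them [7]. Also, the couplings of the minimal supersymmetric standard model (MSSM) reach $3/8$ near $2\times10^{16}$ GeV, while the string scale is near $5\times10^{17}$ GeV [8]. Extra matter can bridge the gap [9], but only if its masses are chosen for the purpose.

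We show that these two difficulties resolve each other. A heavy particle shifts the anomalies and the gauge couplings in the same proportion, so that it can be eliminated between them.

Several earlier results are close to ours. In grand unified theories with an anomalous $U(1)$, the charges of heavy fields cancel from the one-loop unification conditions; the conclusion drawn there is that the cutoff must lie at $2\times10^{16}$ GeV [10]. The analogy between hierarchical wave functions and anomaly conditions appears in [11]. The two all-loop invariants of the MSSM which we use were constructed in [12]. A charged $\mu$ term is known to require matter that disturbs unification [13]. What we add is the value of the invariants in terms of the Kac-Moody levels, for arbitrary heavy matter, and the finding that this disturbance has the size needed to reach the string scale.

Our result is

$$\frac1{\sin^2\theta_w}=\frac83+\frac{18\ln(M_*/M)-\epsilon}{I-\epsilon_3}\ ,\tag{1.2}$$

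where $M$ is the cutoff, and $\epsilon,\epsilon_3$ are explicit sums of logarithms of order-one coefficients and of threshold constants. The quantities $M_*$ and $I$ are built from low-energy parameters alone. For superpartners at 2 TeV, $M_*\approx3.7\times10^{17}$ GeV and $I\approx111$. At the heterotic scale this gives $\sin^2\theta_w\approx0.38$.

## 2. Light and Heavy Masses

We make three assumptions.

**(a)** Below $M$ the theory has $N=1$ supersymmetry and gauge group $SU(3)\times SU(2)\times U(1)\times G_F$. The family group $G_F$ is compact and connected, and is not an R-symmetry. It is broken by any number of standard model singlets $\theta$. The charged chiral fields are those of the MSSM, together with any set of fields which is vector-like under the standard model and acquires supersymmetric masses well above the superpartner scale. Matter parity is conserved.

**(b)** The holomorphic gauge couplings, normalized to $8\pi^2/g_i^2$, are

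$$f_i=k_iS+\kappa_i\ ,\qquad i=1,2,3\ ,\tag{2.1}$$

where the threshold terms $\kappa_i$ are invariant under $G_F$. A shift of $S$ cancels the mixed anomalies. Hypercharge is normalized by $Q_{em}=I_3+Y$. As in [4] we take $k_2=k_3=k$, so that the string-scale angle is given by $1/\sin^2\theta_w=(k_1+k_2)/k_3$.

**(c)** The family symmetry is the only source of small couplings and masses in the superpotential, and the $\kappa_i$ are of order one.

The sum rule follows from (a) and (b). Assumption (c), which we now make precise, serves only to bound its remainder.

Being holomorphic, the superpotential is invariant under the complexified family group. Take an element $\gamma$ of that group, and write

$$\langle\theta\rangle=\gamma\,\theta_0\ ,\qquad \Phi_r=\gamma_r\,\Phi_r'\ .\tag{2.2}$$

Here $\Phi_r$ stands for all the fields, light or heavy, in the standard model representation $r$. Since $W(\langle\theta\rangle,\Phi)=W(\theta_0,\Phi')$, the primed fields have the masses and Yukawa couplings of the point $\theta_0$. The hierarchies have been moved into their kinetic terms.

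By a further change of basis, with determinant of unit modulus, we split each mass matrix into a light block and an invertible heavy block $m_r$. This takes care of any mixing between light and heavy fields. The light block vanishes, except for the entry $\mu_0$ of the Higgs pair. Let $Y_{u,d,e}$ be the holomorphic Yukawa matrices of the light fields in this basis, and define

$$c_{u,d,e}=|\det Y_{u,d,e}|\ ,\qquad c_\mu=\frac{|\mu_0|}M\ ,\qquad \hat c_r=\Big|\det\frac{m_r}M\Big|\ .\tag{2.3}$$

Assumption (c) means that for some choice of $\gamma$ these numbers are of order one.

For a single $U(1)$ with generator $X$, and one field $\theta$ of charge $-1$, we have $\gamma=\lambda^{-X}$ with $\lambda=\langle\theta\rangle/\theta_0$. The $c$'s are then the determinants of the usual Froggatt-Nielsen coefficients. Supersymmetric zeros are allowed, as long as the determinants do not vanish.

Let $p$ be a scale above the superpartners and below all the heavy masses; we drop powers of $p/m_{\rm heavy}$. Let $z_a=\ln\det Z_a(p)$, where $Z_a$ is the kinetic matrix of the light primed fields of type $a$. We assume nothing about the $z_a$. They contain $\gamma$, the Kähler potential, and all the wave function renormalization, including that due to heavy fields and family gauge bosons.

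The superpotential is not renormalized. Hence the moduli $\Delta_{u,d,e}$ of the determinants of the physical Yukawa matrices at $p$, and the physical $\mu$, obey

$$\begin{aligned}
\ln\Delta_u&=\ln c_u-\tfrac12(z_Q+z_{\bar u}+3z_{H_u})\ ,\\
\ln\Delta_d&=\ln c_d-\tfrac12(z_Q+z_{\bar d}+3z_{H_d})\ ,\\
\ln\Delta_e&=\ln c_e-\tfrac12(z_L+z_{\bar e}+3z_{H_d})\ ,\\
\ln(\mu/M)&=\ln c_\mu-\tfrac12(z_{H_u}+z_{H_d})\ .
\end{aligned}\tag{2.4}$$

## 3. Anomalies

Let $T_i(r)$ be the index of $r$, equal to $1/2$ for a fundamental representation, with $T_1=Y^2\dim r$. A generator $A$ of $G_F$ has mixed anomalies

$$C_i(A)=\sum_r2T_i(r)\,{\rm tr}_rA\ ,\tag{3.1}$$

where the sum includes the heavy fields. Green-Schwarz cancellation is the statement that

$$C_i(A)=k_i\,\delta(A)\tag{3.2}$$

for every generator, with $\delta$ independent of $i$.

The change of variables (2.2) has a Jacobian, whose effect is given exactly by the Konishi anomaly [14]:

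$$f_i\to f_i+\sum_r2T_i(r)\ln\det\gamma_r\ .\tag{3.3}$$

In the polar decomposition $\gamma=u\,e^A$, with $u\in G_F$ and $A$ a Hermitian generator, we have $\ln|\det\gamma_r|={\rm tr}_rA$. The real part of the shift (3.3) is therefore $C_i(A)$. By (3.2), the primed theory has

$${\rm Re}f_i'=k_i\,s+{\rm Re}\,\kappa_i\ ,\qquad s={\rm Re}\,S+\delta(A)\ .\tag{3.4}$$

All the family charges have been absorbed in the one number $s$.

It is useful to compare with the old argument. For one $U(1)$, let $\Delta_{u,d,e}\sim\lambda^{U,D,E}$, and let $h$ be the charge of $H_uH_d$. The light fields contribute [4,5]

$$C_3=U+D-3h\ ,\qquad C_1+C_2-\tfrac83C_3=2(E-D+h)\ .\tag{3.5}$$

If $h=0$ and nothing else contributes, (1.1) gives $E=D$, and hence $3/8$. But one heavy pair of singlets with unit electric charge and mass $M\lambda^n$ adds $2n$ to $C_1$, and leaves the Yukawa matrices alone. In general, then, the fermion masses do not determine the angle. We need a second quantity which is sensitive to the heavy fields.

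## 4. Gauge Couplings

We use two standard results, valid to all orders in perturbation theory [14]. The first is that the holomorphic coupling is renormalized only at one loop, with thresholds at the holomorphic masses. In the primed theory, below the heavy fields, this gives

$${\rm Re}F_i(p)=k_is+{\rm Re}\,\kappa_i+b_i\ln\frac pM-\sum_rw_i(r)\ln\hat c_r\ .\tag{4.1}$$

Here $b_i=(-11,-1,3)$ are the MSSM coefficients. The weight is $w_i=2T_i(r)$ for a pair $r\oplus\bar r$, and $w_i=T_i(r)$ for a self-conjugate $r$. However light the extra particles may be, only the order-one numbers $\hat c_r$ appear.

The second result relates $F_i$ to the physical coupling $t_i=8\pi^2/g_i^2(p)$:

$$t_i+T(G_i)\ln g_i^2={\rm Re}F_i-\zeta_i\ ,\qquad \zeta_i=\sum_{a\ {\rm light}}T_i(a)\,z_a\ ,\tag{4.2}$$

with $T(G_i)=(0,2,3)$. From the MSSM quantum numbers,

$$\begin{aligned}
\zeta_3&=z_Q+\tfrac12z_{\bar u}+\tfrac12z_{\bar d}\ ,\\
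\zeta_1+\zeta_2&=\tfrac53z_Q+\tfrac43z_{\bar u}+\tfrac13z_{\bar d}+z_L+z_{\bar e}+z_{H_u}+z_{H_d}\ .
\end{aligned}$$

Both can be expressed through (2.4):

$$\begin{aligned}
\zeta_3&=-\ln\frac{\Delta_u\Delta_d}{c_uc_d}+3\ln\frac{\mu}{c_\mu M}\ ,\\
\zeta_1+\zeta_2-\tfrac83\zeta_3&=2\ln\frac{\Delta_d\,c_e}{\Delta_e\,c_d}-2\ln\frac{\mu}{c_\mu M}\ .
\end{aligned}\tag{4.3}$$

We substitute (4.1) and (4.3) in (4.2), and use $b_1+b_2-\frac83b_3=-20$. The low-energy parameters collect into

$$I=t_3+3\ln g_3^2+3\ln\frac\mu p-\ln(\Delta_u\Delta_d)\ ,\tag{4.4}$$

$$18\ln\frac{M_*}p=t_1+t_2-\tfrac83t_3+2\ln g_2^2-8\ln g_3^2+2\ln\frac{\Delta_d}{\Delta_e}-2\ln\frac\mu p\ ,\tag{4.5}$$

and we obtain

$$I=k_3\,s+\epsilon_3\ ,\qquad 18\ln\frac{M_*}M=\Big(k_1+k_2-\tfrac83k_3\Big)s+\epsilon\ .\tag{4.6}$$

The remainders are

$$\begin{aligned}
\epsilon_3&={\rm Re}\,\kappa_3-\ln\frac{c_uc_d}{c_\mu^3}-\sum_rw_3(r)\ln\hat c_r\ ,\\
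\epsilon&={\rm Re}\big(\kappa_1+\kappa_2-\tfrac83\kappa_3\big)+2\ln\frac{c_d}{c_ec_\mu}-\sum_r\big(w_1+w_2-\tfrac83w_3\big)(r)\ln\hat c_r\ .
\end{aligned}\tag{4.7}$$

Eliminating $s$ from (4.6) proves (1.2).

The right-hand sides of (4.6) do not depend on $p$, so $I$ and $M_*$ are renormalization group invariants. They agree with combinations of the invariants called ${\rm RGI}_3$ and ${\rm RGI}_4$ in [12], which checks the coefficients. Since $t_1+t_2=2\pi/\alpha$, the inputs are essentially $\alpha$, $\alpha_s$ and particle masses. The measured weak angle enters only through the small term $\ln g_2^2$.

The old relation is a special case. Without heavy fields, and with canonical unprimed fields at $p=M$, we have $t_i+T(G_i)\ln g_i^2={\rm Re}f_i$. For one $U(1)$, the second of equations (4.6) then reduces to

$$\frac{\Delta_d}{\Delta_e}\sim\lambda^{\,h-(C_1+C_2-\frac83C_3)/2}\ .$$

This is the relation of [5], and for $h=0$ that of [4].

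## 5. The Weinberg Angle

We first evaluate $M_*$ and $I$, with all superpartners and $\mu$ at $p=2$ TeV. We take $\alpha^{-1}(M_Z)=127.95$ and $\alpha_s(M_Z)=0.118$ [15]. The standard model coefficients and scheme conversions [16] give the following contributions.

| | $t_1+t_2$ | $t_3$ |
|---|---|---|
| value at $M_Z$ | 803.93 | 53.25 |
| top threshold, $(\frac{16}9,\frac23)\ln(m_t/M_Z)$ | 1.14 | 0.43 |
| one loop, $(-\frac{11}3,7)\ln(p/M_Z)$ | −11.32 | 21.62 |
| two-loop QCD, $(-\frac{80}3,26)\int d\ln p/2t_3$ | −0.64 | 0.63 |
| $\overline{\rm MS}\to\overline{\rm DR}$ | −0.33 | −0.50 |
| value at 2 TeV | 792.78 | 75.43 |

At this scale $g_3^2=1.05$ and $g_2^2=0.404$. The running masses at $M_Z$ give [15], in GeV$^3$,

$$m_um_cm_t=0.128\ ,\qquad m_dm_sm_b=4.03\times10^{-4}\ ,\qquad m_em_\mu m_\tau=8.50\times10^{-5}\ .$$

QCD lowers each quark mass by a factor $0.82$ between $M_Z$ and $p$. Thus $\Delta_d/\Delta_e=2.6$, and $\Delta_u\Delta_d=5.8\times10^{-16}$ for $\tan\beta=10$. Equation (4.5) becomes

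$$18\ln(M_*/p)=591.63-1.81-0.37+1.92=591.4\ ,$$

and we find

$$M_*\approx3.7\times10^{17}\ {\rm GeV}\ ,\qquad I\approx111\ .\tag{5.1}$$

We estimate an error of about 2 in $18\ln M_*$, or 10% in $M_*$, from $\alpha_s$ and from the neglected finite thresholds. The value of $I$ runs from 114 to 106 as $\tan\beta$ goes from 3 to 50.

For a general superpartner spectrum, the one-loop thresholds shift $18\ln M_*$ by $-\frac{13}3\ln(m_S/2\,{\rm TeV})$, where

$$m_S^{13}=\frac{m_{\tilde g}^{16}\,\mu^2\,m_{\tilde d}^6}{m_{\tilde W}^4\,m_A\,m_{\tilde e}^6}\ ,$$

and $m_{\tilde d}$, $m_{\tilde e}$ are geometric means. The up squarks cancel.

In the weakly coupled heterotic string the cutoff is known. With string coupling $g$, the $\overline{\rm DR}$ couplings satisfy [8]

$$t_i(M)=k_i\frac{8\pi^2}{g^2}+\Theta_i\qquad{\rm at}\qquad M=g\times5.27\times10^{17}\ {\rm GeV}\ ,\tag{5.2}$$

where the $\Theta_i$ are the one-loop string thresholds. Comparison with (4.2) shows that ${\rm Re}\,\kappa_i=\Theta_i+T(G_i)\ln(g^2/k)$ for the non-Abelian factors, and ${\rm Re}\,\kappa_1=\Theta_1$. Hence $\epsilon=\hat\epsilon-6\ln(g^2/k)$, where $\hat\epsilon$ is (4.7) with $\Theta_i$ in place of $\kappa_i$. The sum rule reads

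$$\frac1{\sin^2\theta_w}=\frac83-\frac{6.3+6\ln(kg)+\frac{13}3\ln(m_S/2\,{\rm TeV})+\hat\epsilon}{I-\epsilon_3}\ .\tag{5.3}$$

For $k=g=1$ and $m_S=2$ TeV, and to first order in the remainders,

$$\boxed{\ \sin^2\theta_w=0.383+0.0013\,\hat\epsilon\ }\tag{5.4}$$

No charge and no intermediate mass has been chosen to obtain this number.

When the heavy fields have the quantum numbers of quarks and leptons, the coefficients enter $\hat\epsilon$ through a single ratio,

$$\hat\epsilon=2\ln\frac{c_d\,\hat c_Q\,\hat c_{\bar d}}{c_e\,c_\mu\,\hat c_L\,\hat c_{\bar e}}+\Theta_1+\Theta_2-\tfrac83\Theta_3\ .$$

A factor of ten in this ratio moves the angle by $0.006$. The value $3/8$ corresponds to a ratio of $1/24$, or about $1/5$ if $m_S=1$ TeV. In the argument of [4] the role of $I$ is played by $C_3\ln(1/\lambda)\approx27$, so that the same ignorance costs four times as much.

The origin of $\mu$ is essential. Suppose that it is neutral and small from the outset, as in [4]. Then $c_\mu\approx\mu/M$, which adds 66 to $\hat\epsilon$ and $-100$ to $\epsilon_3$, and (5.3) gives $0.43$. The value $3/8$ is now reached at $M=M_U$, where $M_U^{10}=M_*^9\mu$. This is $M_U\approx1.4\times10^{16}$ GeV, the familiar unification scale, and no heavy matter obeying (c) can move it. The gap between the two scales is therefore

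$$\frac{M_*}{M_U}=\left(\frac{M_U}\mu\right)^{1/9}\approx27\ .\tag{5.5}$$

In effect the Higgs doublets have been removed from the running of $\alpha$ and $\alpha_s$. Their omission is what gave a nearly Planckian scale in an early supersymmetric estimate [17]; here the anomaly conditions enforce it.

We can also read the sum rule backwards. It holds whatever the origin of $\mu$, if $c_\mu$ is defined by (2.4). For one $U(1)$ with canonical kinetic terms, $c_\mu\approx\lambda^{-h}\mu/M$, up to an order-one renormalization. With $\lambda=0.22$, the value $3/8$ at the heterotic scale requires

$$h\approx24+\epsilon'/3\ ,\tag{5.6}$$

where $\epsilon'$ is $\hat\epsilon$ without its $c_\mu$ term. The choices $h=0$ of [4] and $h=-1$ of [5] would need $\epsilon'\approx-73$. By (3.5), the light fields alone cannot cancel their anomalies at such a large $h$ with $k_1=\frac53k$. Heavy matter is thus required.

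One further hypothesis makes the angle exact. If the gauge group of the standard model is $[SU(3)\times SU(2)\times U(1)]/Z_6$ and ${\rm Im}\,S$ has period $2\pi$, then $k_1+k_2-\frac83k_3$ is an even integer [18]. Take $m_S=2$ TeV, $k\le3$ and $\frac12\le g\le\frac32$, and allow $|\hat\epsilon|$ and $|\epsilon_3|$ to be as large as 30. Equation (5.3) bounds the modulus of this integer by $3\times46/81<2$. It vanishes, and $\sin^2\theta_w=3/8$ exactly. This hypothesis excludes perturbative level-one vacua with broken $SU(5)$, which contain fractional charges [19]. Equation (5.3) does not depend on it.

## 6. An Abelian Example

It remains to show that our assumptions can be met by a realistic spectrum. We add to the MSSM three right-handed neutrinos and one vector-like family of quarks. We set

$$X=X_0-\frac{127}6B-\frac52L+aY\ ,\tag{6.1}$$

where $B$ and $L$ are baryon and lepton number, and $X_0$ is as follows.

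| field | $X_0$ | $X_0$ of the conjugate field |
|---|---|---|
| $Q_{1,\dots,4}$ | $3,2,0,0$ | $14$ |
| $\bar u_{1,\dots,4}$ | $5,2,0,0$ | $15$ |
| $\bar d_{1,\dots,4}$ | $-19,-20,-20,-20$ | $28$ |
| $L_{1,2,3}$ | $1,0,0$ | |
| $\bar e_{1,2,3}$ | $-17,-18,-20$ | |
| $\bar N_{1,2,3}$ | $0,0,0$ | |
| $H_u,\ H_d,\ \theta$ | $0,\ 22,\ -1$ | |

Every allowed coupling has a coefficient of order one. The heavy quarks have masses $M\lambda^{14}$, $M\lambda^{15}$ and $M\lambda^8$, and $\mu\sim M\lambda^{22}$. The light Yukawa matrices are

$$Y_u\sim\begin{pmatrix}\lambda^8&\lambda^5&\lambda^3\\ \lambda^7&\lambda^4&\lambda^2\\ \lambda^5&\lambda^2&1\end{pmatrix},\quad
Y_d\sim\lambda^2\begin{pmatrix}\lambda^4&\lambda^3&\lambda^3\\ \lambda^3&\lambda^2&\lambda^2\\ \lambda&1&1\end{pmatrix},\quad
Y_e\sim\lambda^2\begin{pmatrix}\lambda^4&\lambda^3&\lambda\\ \lambda^3&\lambda^2&1\\ \lambda^3&\lambda^2&1\end{pmatrix}.$$

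These standard textures give the mass ratios of [4], and quark mixings of order $\lambda,\lambda^2,\lambda^3$. The right-handed neutrinos have masses of order $M\lambda^5$. The see-saw then yields a neutrino mass scale near $0.1$ eV, with the large atmospheric mixing characteristic of these lepton charges [6,20].

The anomalies of $X_0$ are $(C_1,C_2,C_3)=(-56,80,9)$. Those of $B$ and of $L$ are each $(-3,3,0)$, and those of $Y$ vanish. The total is

$$(C_1,C_2,C_3)=(15,9,9)\ ,\tag{6.2}$$

so that $\sin^2\theta_w=3/8$. Next, we have

$${\rm Tr}\,YX_0^2=1514\ ,\qquad {\rm Tr}\,YBX_0=38\ ,\qquad {\rm Tr}\,YLX_0=54\ ,$$

while ${\rm Tr}\,YB^2={\rm Tr}\,YL^2=0$. It follows that ${\rm Tr}\,YX^2=-\frac{1094}3+15a$, which vanishes for $a=1094/45$.

At level one the gravitational anomaly must be ${\rm Tr}X=12C_3=108$. The fields above give 17. The rest can come from thirteen pairs of singlets with charges $x$ and $7-x$, which get masses from $\theta^7$. A large non-integer $x$ also makes ${\rm Tr}X^3$ positive, as a positive level for $X$ requires.

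The Fayet-Iliopoulos term [2] fixes $|\theta|^2=g^2M_{Pl}^2\,{\rm Tr}X/192\pi^2$, with $M_{Pl}$ the reduced Planck mass. With the customary choice $\theta_0=M_{Pl}$, this means $\lambda=3g/4\pi$. For $g=0.9$ we find $\lambda=0.215$ and $\mu\sim1$ TeV. With unit coefficients and no string thresholds, the one-loop couplings at 2 TeV are

$$t_i=k_i\frac{8\pi^2}{g^2}+b_i\ln\frac pM+(50,42,51)_i\ln\frac1\lambda=(603,\ 195,\ 76.6)\ ,$$

to be compared with the measured $(597,\ 195,\ 75.4)$. The integer charges were chosen to fit these values, and the agreement is closer than a one-loop estimate warrants. The sum rule, on the other hand, is independent of that choice.

Finally, a standard model invariant operator has $X\equiv-(B+3L)/6$ modulo one. Only operators with $B+3L\equiv0$ modulo 6 can be dressed by $\theta$. This is proton hexality [21], which contains matter parity and forbids proton decay.

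We have found that the Green-Schwarz determination of the Weinberg angle survives arbitrary heavy matter, non-Abelian family groups and radiative corrections, at the price of using $\alpha$ and $\alpha_s$ as inputs. The claim of [4] that the total anomaly must be non-zero does not extend to this setting [7], and we have not used it. Our numerical conclusion rests on assumption (c), which would fail for large string thresholds, or for so many heavy multiplets that their coefficients accumulate. We have not constructed a string vacuum, nor explained why $\mu$ lies close to the soft masses. Within these limits, one symmetry that suppresses both the Yukawa couplings and $\mu$ brings the value $3/8$ to the heterotic string scale.
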